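\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{A Sharp Mountain-Pass Theorem for Asymptotically Conical Self-Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

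\begin{document}

\begin{abstract}
We prove that between two ordered self-expanders that are asymptotic to the same cone and locally minimize the relative expander entropy there is a third, of Morse index at most one. The given self-expanders may be degenerate or singular. As a consequence, in every dimension $n\geq2$, a cone with $N$ locally minimizing self-expanders, ordered or not, has at least $2N-1$ self-expanders of index at most one. We also show that local minimality cannot be weakened to stability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A hypersurface $\Sigma\subset\R^{n+1}$ generates a mean curvature flow $\{\sqrt t\,\Sigma\}_{t>0}$ exactly when
$$
\mathbf{H}_\Sigma=\frac{\bx^\perp}{2}.
$$
Such \emph{self-expanders} describe ways in which the flow can leave a cone. They are the critical points of
$$
E[\Sigma]=\int_\Sigma e^{\frac{|\bx|^2}{4}}\,d\cH^n .
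$$

Fix $n\geq 2$ and a $C^3$-regular cone $\cC\subset\R^{n+1}$, together with a choice of side. Our self-expanders are $C^2$-asymptotic to $\cC$ and may have a compact singular set of dimension at most $n-7$; see Section \ref{NotionSec}. Each self-expander $\Gamma$ bounds an open set $\Omega_-(\Gamma)$ on the chosen side, and $\Gamma_-\preceq\Gamma_+$ means $\Omega_-(\Gamma_-)\subseteq\Omega_-(\Gamma_+)$. Bernstein and Wang \cite[Theorem 1.1]{BWM} proved that if $\Gamma_-\preceq\Gamma_+$ are distinct, \emph{smooth} and \emph{strictly stable}, then a third self-expander lies between them. Their theorem does not bound its index.

We replace smoothness and strict stability by a variational condition. Given $\Gamma_-\preceq\Gamma_+$, let $\Omega$ be the open region between them. Let $\cC(\Gamma_-,\Gamma_+)$ be the \emph{interval} of Caccioppoli sets $U$ with $\Omega_-(\Gamma_-)\subseteq U\subseteq\Omega_-(\Gamma_+)$. On it one has the relative expander entropy of \cite{DS,BWR},
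$$
\cE[U]=E_{rel}[\partial^*U,\Gamma_-]=\lim_{R\to\infty}\big(E[\partial^*U\cap B_R]-E[\Gamma_-\cap B_R]\big).
$$
We call $U$, or its boundary, a \emph{local minimizer in $\cC(\Gamma_-,\Gamma_+)$} if $\cE[U]<\infty$ and $\cE[U']\geq\cE[U]$ for every $U'$ in the interval for which the Lebesgue measure $|U'\Delta U|$ is sufficiently small. For $\Gamma_-$ and $\Gamma_+$ this is a one-sided condition. A self-expander is \emph{locally minimizing} if it is a local minimizer in every interval containing it. Examples are the smooth strictly stable self-expanders (Proposition \ref{StrictProp}) and all $E$-minimizing self-expanders, singular or not. Hence our main result contains that of \cite{BWM}.

\begin{thm}\label{MainThm}
For $n\geq2$, let $\Gamma_-\preceq\Gamma_+$ be distinct, possibly singular, self-expanders asymptotic to $\cC$ that are both local minimizers in $\cC(\Gamma_-,\Gamma_+)$. Then there is a self-expander $\Gamma_0$ asymptotic to $\cC$ with $\Gamma_-\preceq\Gamma_0\preceq\Gamma_+$ such that:
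\begin{enumerate}
\item $\Gamma_0\cap\Omega$ is non-empty and has Morse index at most one, and the rest of $\Gamma_0$ consists of components of $\Gamma_\pm$;
\item $E_{rel}[\Gamma_0,\Gamma_-]\geq\max\set{0,E_{rel}[\Gamma_+,\Gamma_-]}$.
\end{enumerate}
The inequality in (2) may be taken to be strict unless $\cC(\Gamma_-,\Gamma_+)$ contains uncountably many local minimizers.
\end{thm}

In particular, $\Gamma_0$ has index at most one whenever $\Gamma_\pm$ are stable. The theorem also gives the following statement, which makes no stability assumption.

\begin{cor}\label{DichotomyCor}
If $\Gamma_-\preceq\Gamma_+$ are distinct self-expanders with no other self-expander between them, then exactly one of them is a local minimizer in $\cC(\Gamma_-,\Gamma_+)$.
\end{cor}

One might hope simply to delete the word ``strictly'' from \cite[Theorem 1.1]{BWM}. This fails in every dimension.

\begin{thm}\label{ExampleThm}
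For each $n\geq2$ there is a smooth cone with distinct smooth stable self-expanders $\Gamma_-\preceq\Gamma_+$, of which $\Gamma_-$ is strictly stable, such that no other self-expander, smooth or singular, lies between them. Moreover, every self-expander asymptotic to this cone is smooth and stable.
\end{thm}

Theorem \ref{MainThm} allows singular and degenerate endpoints, so it can be iterated in all dimensions. This lets us remove the ordering hypothesis and count solutions.

\begin{thm}\label{CountThm}
For $n\geq2$, suppose $N$ distinct locally minimizing self-expanders are asymptotic to $\cC$. Then at least $2N-1$ self-expanders of index at most one are asymptotic to $\cC$. If there are only finitely many of index at most one, then at least $N-1$ of these are not locally minimizing.
\end{thm}

As in \cite{BWM}, call $\cC$ \emph{generic} if no self-expander asymptotic to it has a nontrivial Jacobi field that fixes infinity. The next result sharpens \cite[Corollary 1.2]{BWM}, where an unstable solution of unspecified index is found.

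\begin{cor}\label{GenericCor}
Let $2\leq n\leq 6$ and let $\cC$ be generic. Between any two distinct ordered stable self-expanders there is a smooth self-expander of index exactly one. If $c_k$ is the number of self-expanders of index $k$ asymptotic to $\cC$, then $c_1\geq c_0-1$.
\end{cor}

This is the first Morse inequality. We do not prove the higher ones, nor do we claim that $\Gamma_0$ is unstable for non-generic cones.

For compact minimal hypersurfaces with fixed boundary, mountain-pass theorems with strictly stable endpoints are due to De Lellis--Ramic \cite{DR} and Montezuma \cite{Mon}, and Morse inequalities to Marques--Montezuma--Neves \cite{MMN}. For self-expanders, other sources of multiple solutions are degree theory \cite{BWD}, monotone flow lines out of unstable solutions \cite{BCW}, and the constructions for special cones in \cite{SZ,HMW}. Corollary \ref{DichotomyCor} is an analog of the order interval trichotomy of Dancer--Hess \cite{DH}. The hypersurfaces in Theorem \ref{ExampleThm} are those of Angenent--Ilmanen--Chopp \cite{AIC} and Helmensdorfer \cite{Hel}. Chen \cite{Chen} proved that smooth self-expanders of rotationally symmetric double cones are rotationally symmetric.

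\subsection{Overview of the proof of Theorem \ref{MainThm}}
The Almgren--Pitts scheme of \cite{BWM} uses mean convex foliations on the outside of $\Gamma_\pm$, and these need not exist here. We instead use the Allen--Cahn min-max method of Guaraco \cite{Gua} on a large ball, where the index bound comes from critical point theory.

To trap the solutions we place barriers just \emph{inside} $\Omega$. They are built from the distance to $\Gamma_\pm$, in the manner of Evans--Soner--Souganidis \cite{ESS}. On the inside the Laplacian comparison has the right sign even at singularities, up to a small error. We absorb this error with a forcing term that disappears in the limit.

To see that the limit is new, we must show that no entropy escapes to infinity as the ball grows. Following Ketover--Zhou \cite{KZ} and \cite{BWM}, we use a vector field close to $\bx/|\bx|^2$, here in a Pohozaev identity whose boundary term has a favorable sign. If there is no strict mountain pass, we find a family of local minimizers instead, as in Pucci--Serrin \cite{PS}.

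\subsection{Organization}
Section \ref{PrelimSec} collects the results we quote. Section \ref{EntropySec} treats the relative entropy and its local minimizers. Section \ref{ACSec} constructs the trapped Allen--Cahn solutions, and Section \ref{TailSec} proves the estimate at infinity. In Section \ref{ProofSec} we prove all the results except Theorem \ref{ExampleThm}, which is proved in Section \ref{ExampleSec}.

\section{Preliminaries}\label{PrelimSec}

\subsection{Basic notions}\label{NotionSec}
Let $r=|\bx|$ and $\rho=e^{r^2/4}$, and write $E_M=\rho\,\cH^n\lfloor M$. Then $E$ is the area for the metric
$$
g=e^{\frac{r^2}{2n}}g_{\R^{n+1}},
$$
and ``stationary'' always refers to $g$. Balls $B_R(p)$ are Euclidean. For a Caccioppoli set $U$, let $\nu_U$ be the outward unit normal and $\partial U=\spt|D\mathbf 1_U|$.

Fix $\omega\subset\mathbb S^n$ bounded by the link of $\cC$. A \emph{self-expander asymptotic to $\cC$} is a boundary $\Gamma=\partial U$ with the following properties:
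\begin{itemize}
\item $\partial^*U$, with multiplicity one, is stationary;
\item $\Gamma$ is smooth and embedded off a compact set of Hausdorff dimension at most $n-7$, which is empty if $n\leq6$;
\item as $t\to0^+$, $t\Gamma\to\cC$ in $C^2_{loc}(\R^{n+1}\setminus\{\mathbf 0\})$ and $tU$ converges to the cone over $\omega$.
\end{itemize}
We take $U=\Omega_-(\Gamma)$ to be open and set $\Omega_+(\Gamma)=\R^{n+1}\setminus\overline U$. Index and stability refer to variations compactly supported in the regular part.

Outside a compact set one has
\begin{equation}\label{CurvEqn}
|\bx\cdot\nu_U|+|\nabla^iA_\Gamma|\leq C_i\,r^{-1}\qquad(i\geq0),
\end{equation}
see \cite[Section 2]{BWM}. By \cite[Proposition 2.1]{BWR}, any other self-expander asymptotic to $\cC$ is, outside a compact set, the normal graph over $\Gamma$ of a function $u$ with
\begin{equation}\label{ThinEqn}
|u|+r^{-1}|\nabla u|\leq Cr^{-n-1}e^{-\frac{r^2}{4}}.
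\end{equation}
Both estimates concern only the ends.

\subsection{Maximum principles and distance functions}
Let $V,V'$ be stationary integral $n$-varifolds. We use three facts.
\begin{enumerate}
\item[(M1)] If $\cH^{n-1}(\spt V\cap\spt V')=0$, then $\spt V\cap\spt V'=\emptyset$; see \cite{Ilm} and \cite[Theorem 19.1]{Wic}.
\item[(M2)] Suppose the singular set of $V$ has dimension at most $n-7$. Then the components of its regular part have stationary, pairwise disjoint, unbounded closures, and each has infinite $E$-measure.
\item[(M3)] Suppose $\Gamma$ is a self-expander and $\spt V$ lies in $\overline{\Omega_-(\Gamma)}$ or in $\overline{\Omega_+(\Gamma)}$. Then $V=V_1+V_2$, where $\spt V_1$ is a union of components of $\Gamma$ and $\spt V_2\cap\Gamma=\emptyset$.
\end{enumerate}
In (M2), stationarity follows from a cutoff argument and disjointness from (M1). Unboundedness follows by testing with the vector field $\bx$, and the last claim from the monotonicity formula at scale $1/r$. For (M3), the Solomon--White principle \cite{SW}, \cite[Theorem 4]{Wh} gives the decomposition along the regular part of $\Gamma$, and then (M1) applies to $V_2$ and $\Gamma$. In particular, a self-expander has finitely many components, each with connected regular part. If $\Gamma_-\preceq\Gamma_+$, then each component of $\Gamma_-$ is either a component of $\Gamma_+$ or disjoint from $\Gamma_+$.

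\begin{lem}\label{DistLem}
Let $\Gamma$ be a stable self-expander, $d$ the $g$-distance to $\Gamma$, and $K$ a compact set.
\begin{enumerate}
\item If $p\in K$ and $d(p)=t>0$ is small, there is a smooth function $\tilde d\geq d$ near $p$ with $\tilde d(p)=t$, $|\nabla\tilde d|_g=1$ and $\Delta_g\tilde d(p)\leq C_Kt$.
\item $\limsup_{t\to0}E[\set{d=t}\cap\Omega_\pm(\Gamma)\cap K]\leq E[\Gamma\cap K]$.
\end{enumerate}
\end{lem}

\begin{proof}
At a point of $\Gamma$ nearest to $p$, each tangent cone lies in a half-space. It is therefore a hyperplane with multiplicity \cite[Section 36]{Sim}, and the point is regular by Schoen--Simon \cite{SS}. So all minimizing geodesics to $\Gamma$ meet it orthogonally at regular points. The Ricci curvature of $g$ is bounded near $K$, so the usual comparison for smooth minimal hypersurfaces applies along these geodesics. In the barrier sense it gives (1). It also bounds the Jacobian of the normal exponential map by $e^{Ct^2}$, which gives (2).
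\end{proof}

\subsection{The Allen--Cahn equation}
Let $W$ be smooth and even, with $W(s)=\frac14(1-s^2)^2$ for $|s|\leq2$, $W''\geq1$ for $|s|\geq2$, and $|W''|\leq K_0$. Set
$$
\sigma=\int_{-1}^1\sqrt{2W},\qquad e_\eps(u)=\frac\eps2|\nabla u|_g^2+\frac{W(u)}{\eps},\qquad \mu_u=\sigma^{-1}e_\eps(u)\vol_g .
$$
Suppose $\eps_j\to0$ and that $u_j$ are functions on an open set $O$ with $\mu_{u_j}\to\mu$ as Radon measures.
\begin{enumerate}
\item[(A1)] A subsequence of $u_j$ converges in $L^1_{loc}$ to $2\cdot\mathbf 1_U-1$ for a Caccioppoli set $U$, and $\mu\geq E_{\partial^*U}$ \cite{Mod}.
\item[(A2)] Suppose also that $|u_j|\leq2$ and
\begin{equation}\label{ACEqn}
-\eps_j\Delta_gu_j+\eps_j^{-1}W'(u_j)+h_j=0,
\end{equation}
where $h_j\to0$ in $C^1_{loc}$. Then $\mu$ is the weight of a stationary integral varifold in $O$, and $\frac{\eps_j}2|\nabla u_j|_g^2-\eps_j^{-1}W(u_j)\to0$ in $L^1_{loc}$. See \cite{HT,Ton,RT}, and \cite[Section 3]{BeW} for the Riemannian setting.
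\item[(A3)] Suppose further that $h_j=0$ and each $u_j$ has Morse index at most one. Then $\spt\mu$ is smooth and embedded off a closed set of dimension at most $n-7$ \cite{TW}, \cite[Section 3]{Gua}. Its regular part has index at most one \cite{Gas,Hie}.
\end{enumerate}
Some of these references work in closed manifolds, but their proofs of these statements are local.

\section{Relative expander entropy and its local minimizers}\label{EntropySec}
Fix $\Gamma_-\preceq\Gamma_+$. Write $U_\pm=\Omega_-(\Gamma_\pm)$, and let $\tilde\Omega=\overline{U_+}\setminus U_-$ be the closed region between $\Gamma_-$ and $\Gamma_+$. By \eqref{ThinEqn}, for large $T$,
\begin{equation}\label{WallEqn}
\int_{\Omega\setminus B_T}\rho\leq CT^{-1}\qquad\text{and}\qquad E[\tilde\Omega\cap\partial B_T]\leq CT^{-2}.
\end{equation}

\subsection{The excess}
We recast the calibration argument of \cite{BWR}. Let $z$ be the signed Euclidean distance to $\Gamma_-$, positive in $\Omega_+(\Gamma_-)$, and let $\bN$ be its Euclidean gradient. Both are smooth on $\set{|z|<4,\ r>R_0}$ if $R_0$ is large. By \eqref{CurvEqn} and the self-expander equation, on this set
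\begin{equation}\label{DivEqn}
\Div(\rho\bN)=\tfrac12z\,\big(1+O(r^{-2})\big)\rho .
\end{equation}
Let $\zeta$ be a cutoff that vanishes near $\bar B_{R_0}$ and equals $1$ outside $B_{R_0+1}$.

A \emph{pair} $(U,\mu)$ consists of a set $U\in\cC(\Gamma_-,\Gamma_+)$ and a Radon measure $\mu\geq E_{\partial^*U}$ supported in $\tilde\Omega$. Its \emph{excess} is the measure
$$
\xi=\mu-\zeta\,(\bN\cdot\nu_U)\,E_{\partial^*U}\geq0 ,
$$
whose total mass we denote by $|\xi|$. We write $\xi_U$ for the excess when $\mu=E_{\partial^*U}$. For $f\in C^1_c$ the divergence theorem gives
\begin{equation}\label{CalEqn}
\int f\,d(\mu-E_{\Gamma_-})=\int f\,d\xi+\ell_U(f),
\end{equation}
where
$$
\ell_U(f)=\int_{U\setminus U_-}\Div(f\zeta\rho\bN)-\int f(1-\zeta)\,dE_{\Gamma_-}.
$$
By \eqref{WallEqn} and \eqref{DivEqn}, $\ell_U(f)$ is defined whenever $\|f\|_{C^1}<\infty$, and it is bounded and $L^1$-continuous in $U$. For large $T$,
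\begin{equation}\label{EllEqn}
|\ell_U(f)|\leq CT^{-1}\|f\|_{C^1(\tilde\Omega)}\qquad\text{if $f=0$ in $B_T$.}
\end{equation}

Applying the divergence theorem in $B_R$ and using \eqref{WallEqn} on $\partial B_R$, we find
\begin{equation}\label{EntEqn}
\cE[U]=|\xi_U|+\ell_U(1).
\end{equation}
Hence $\cE$ is bounded below and lower semicontinuous, and its sublevel sets are compact in $L^1$. It is finite on self-expanders by \eqref{ThinEqn}. From the perimeter it inherits the inequality
\begin{equation}\label{SubmodEqn}
\cE[U\cap U']+\cE[U\cup U']\leq\cE[U]+\cE[U'].
\end{equation}
Passing to a subinterval changes $\cE$ only by a constant.

\subsection{Regularity}

\begin{lem}\label{EndLem}
Let $\Gamma$ be a self-expander and $Z$ a Caccioppoli set with stationary boundary. Suppose there are $c,C>0$ such that:
\begin{enumerate}
\item outside a compact set, $Z\Delta\Omega_-(\Gamma)$ lies within distance $e^{-cr^2}$ of $\Gamma$;
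\item for each small $\theta>0$ and all $p\in\partial Z$ with $|p|$ sufficiently large, the area ratio of $\partial Z$ in $B_{\theta/|p|}(p)$ is at most $1+C\theta$.
\end{enumerate}
Then $\partial Z$ is smooth outside a compact set and is $C^2$-asymptotic to $\cC$. Both conditions hold, with $\Gamma=\Gamma_-$, if $Z\in\cC(\Gamma_-,\Gamma_+)$ and $\cE[Z]<\infty$.
\end{lem}

\begin{proof}
Let $\tau=\theta/|p|$. In $B_\tau(p)$ the Euclidean mean curvature of $\partial Z$ satisfies $\tau|\mathbf H|\leq\theta$. For small $\theta$, Allard's theorem \cite[Section 24]{Sim} shows that $\partial Z$ is a single smooth graph near $p$ at scale $\tau$. By (1) and the Schauder estimates, it is a normal graph over $\Gamma$ with exponentially small $C^2$ norm. By (1) again, $\partial Z$ meets every short normal segment through a distant point of $\Gamma$. This proves the first claim.

For the second, (1) follows from \eqref{ThinEqn}. Apply \eqref{CalEqn} to a cutoff equal to $1$ on $B_\tau(p)$ and supported in $B_{(1+\theta)\tau}(p)$. The right side is at most $|\xi_Z|+C|p|\theta^{-2}$, which is negligible compared with $\rho(p)\tau^n$. As $\rho$ varies by a factor $1+O(\theta)$ on this ball, (2) follows.
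\end{proof}

\begin{lem}\label{ObstacleLem}
Let $U^1,\dots,U^k$ be regions $\Omega_-(\cdot)$ bounded by self-expanders, and let $U^0$ be either empty or another such region. Suppose that, near each point, $Z$ minimizes $E$ subject to $U^0\subseteq Z\subseteq\bigcap_{i\geq1}U^i$. Then $\partial^*Z$ is stationary, and $\partial Z$ is smooth off a closed set of dimension at most $n-7$.
\end{lem}

\begin{proof}
Let $S$ be the union of the singular sets of the $\partial U^i$. In a small ball $B$ disjoint from $S$, each $U^i$ is $E$-minimizing. Let $Z'\Delta Z\Subset B$. For $i\geq1$ the set $Z'\cup U^i$ is a competitor for $U^i$. By submodularity, replacing $Z'$ by $Z'\cap U^i$ does not increase $E$ in $B$. The same holds for $Z'\cup U^0$. Thus $Z$ minimizes in $B$ without constraint, and the regularity follows from \cite[Section 37]{Sim}.

For $p\in S$, replacing $Z$ in $B_\tau(p)$ by $\bigcap_{i\geq1}U^i$ shows that $E[\partial^*Z\cap B_\tau(p)]\leq C\tau^n$. As $\cH^{n-1}(S)=0$, a cutoff argument extends stationarity across $S$.
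\end{proof}

\begin{prop}\label{MinProp}
If $U$ is a local minimizer in $\cC(\Gamma_-,\Gamma_+)$, then $\partial U$ is a self-expander asymptotic to $\cC$. Each of its components lies in $\Omega$ or is a component of $\Gamma_\pm$, and is stable unless it belongs to both $\Gamma_-$ and $\Gamma_+$.
\end{prop}

\begin{proof}
Combine Lemmas \ref{ObstacleLem} and \ref{EndLem} with (M3). A component that is not common to $\Gamma_-$ and $\Gamma_+$ can be varied within the interval to at least one side. This gives stability, because $f$ and $|f|$ have the same second variation.
\end{proof}

\subsection{Strictly stable self-expanders}
The next result is essentially contained in \cite[Section 8]{BWM}, where both endpoints are assumed to be strictly stable.

\begin{prop}\label{StrictProp}
A smooth strictly stable self-expander $\Gamma$ is locally minimizing.
\end{prop}

\begin{proof}
By \eqref{SubmodEqn} it suffices to consider competitors on one side of $\Gamma$, so by symmetry we may assume $\Gamma=\Gamma_-$. By \cite[Lemma 3.3]{BWM}, a neighborhood $F$ of $\Gamma_-$ in $\overline{\Omega_+(\Gamma_-)}$ has a foliation containing $\Gamma_-$ whose unit normal $\mathbf V$ satisfies $\Div(\rho\mathbf V)\geq0$. For large $r$ the width of $F$ is at least $cr^{-n-1+c}e^{-r^2/4}$, for some $c>0$. By \eqref{ThinEqn}, the set $K=\overline{\Omega\setminus F}$ is compact and disjoint from $\overline{U_-}$.

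Let $Z_s$ minimize $\cE$ subject to $|Z\setminus U_-|\leq s$. Removing from $Z_s$ a ball disjoint from $U_-$ preserves this constraint. The standard density estimate therefore gives $|Z_s\cap B_\tau(p)|\geq c'\tau^{n+1}$ for $p\in K\cap\spt\mathbf 1_{Z_s}$, where $\tau<\dist(K,U_-)$ and $c'>0$ do not depend on $s$. Hence $Z_s\setminus U_-\subseteq F$ when $s$ is small. The divergence theorem for $\rho\mathbf V$, with \eqref{WallEqn}, then gives $\cE[Z_s]\geq0=\cE[U_-]$.
\end{proof}

\subsection{Enclosing intervals}
For $n\leq6$ the following is a consequence of results in \cite{BWT}.

\begin{prop}\label{OuterProp}
Any finitely many self-expanders $\Gamma^1,\dots,\Gamma^k$ asymptotic to $\cC$ lie in an interval whose endpoints are stable.
\end{prop}

\begin{proof}
By symmetry we need only find the lower endpoint. Let $U^i=\Omega_-(\Gamma^i)$ and $A=\bigcap U^i$. Let $Z_R$ minimize $E[\partial^*Z\cap B_{R+1}]$ among the sets $Z\subseteq A$ that equal $A$ outside $B_R$. A subsequence converges in $L^1_{loc}$ to a set $Z$ that minimizes among its compactly supported modifications within $A$. Lemma \ref{ObstacleLem} applies to $Z$, and $\partial Z$ is stable because inward variations are allowed. It remains to check the hypotheses of Lemma \ref{EndLem}.

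In $U^1$ let $w=\dist(\cdot,\Gamma^1)$ and $\vartheta=\min\{w^2/10,1\}$. Outside a large ball define
$$
\mathbf M=-(1-\vartheta)Dw-\vartheta\,\frac{\bx}{r}.
$$
Then $|\mathbf M|\leq1$, and $\mathbf M$ is the outward normal on $\Gamma^1$. Where $\vartheta<1$, \eqref{DivEqn} gives, as $r\to\infty$,
$$
\rho^{-1}\Div(\rho\mathbf M)\leq-(1-\vartheta)\frac w2(1-o(1))+\frac w5(1+o(1))-\frac{\vartheta r}{2}.
$$
Where $\vartheta=1$ the left side is at most $-r/2$. Hence $\Div(\rho\mathbf M)\leq-\frac15\min\{w,1\}\rho$ outside some ball $B_T$.

By \eqref{ThinEqn}, we have $E[(U^1\setminus A)\cap\partial B_{R+1}]\leq C$ and
$$
E[\partial^*Z_R\cap B_{R+1}]\leq E[\partial^*A\cap B_{R+1}]\leq E[\Gamma^1\cap B_{R+1}]+C.
$$
Cut off $\rho\mathbf M$ in $B_{T+1}$ and apply the divergence theorem on $(U^1\setminus Z_R)\cap B_{R+1}$. Letting $R\to\infty$ gives
$$
\int_{U^1\setminus Z}\min\{w,1\}\,\rho\leq C.
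$$
Let $p\in\spt\mathbf 1_{U^1\setminus Z}$ with $|p|$ large, and set $\tau=\min\{w(p)/2,1/|p|\}$. If $\tau\geq e^{-|p|^2/5}$, then $B_\tau(p)\subset A$, so $Z$ minimizes there without constraint and $|B_\tau(p)\setminus Z|\geq c\tau^{n+1}$. It follows that $\tau^{n+2}\rho(p)\leq C$. This proves hypothesis (1). Hypothesis (2) follows by comparing $Z$ with $Z\cup(A\cap B_{\theta/|p|}(p))$, since by (1) the area added on the sphere is negligible.
\end{proof}

\section{Trapped solutions of the Allen--Cahn equation}\label{ACSec}
In this section and the next we assume that $\Gamma_\pm$ are stable and disjoint. We also assume that there is an $s\in(0,|\Omega|)$ with
\begin{equation}\label{PassEqn}
m:=\inf\set{\cE[U]\colon U\in\cC(\Gamma_-,\Gamma_+),\ |U\cap\Omega|=s}>\max\set{0,\cE[U_+]}.
\end{equation}
By \eqref{WallEqn} we may fix $R_1>R_0+1$ so large that $|\Omega\cap B_{R_1}|>s$ and
\begin{equation}\label{R1Eqn}
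E[\Gamma_+\cap\bar B_{R_1}]-E[\Gamma_-\cap B_{R_1}]+E[\tilde\Omega\cap\partial B_{R_1}]<m .
\end{equation}
We also require $\Gamma_\pm$ to be smooth and transverse to the spheres $\partial B_R$ for $R\geq R_1$.

Let $d_-$ and $d_+$ be the $g$-distances to $U_-$ and to $\R^{n+1}\setminus U_+$. For small $\eps>0$ put
$$
\delta=\eps^{1/3},\qquad\lambda=\eps^{1/4}.
$$
Cutting off the heteroclinic $\tanh\frac{t-2\delta}{\sqrt2\eps}$ gives a smooth function $q\colon\R\to[-1,1]$ with $q=-1$ on $(-\infty,\delta]$, $q=1$ on $[3\delta,\infty)$, and
$$
\int\Big(\frac\eps2q'^2+\frac{W(q)}{\eps}\Big)\to\sigma\qquad\text{as }\eps\to0.
$$
Set $v_-=-q(d_-)$ and $v_+=q(d_+)$. By the coarea formula, Lemma \ref{DistLem}(2) and (A1),
\begin{equation}\label{RecoveryEqn}
\mu_{v_\pm}\to E_{\Gamma_\pm}\qquad\text{as }\eps\to0.
\end{equation}

The goal of this section is the following:

\begin{prop}\label{ACProp}
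There is a constant $C_1$ such that for every $R>R_1+1$ there are $\eps_j\to0$, functions $u_j,h_j\in C^\infty(\bar B_R)$ and a pair $(U,\mu)$ with these properties:
\begin{enumerate}
\item $u_j$ solves \eqref{ACEqn} and has index at most one, $|u_j|\leq2$, and $u_j=v_-$ on $\partial B_R$;
\item $h_j\to0$ in $C^1(\bar B_R)$, and $h_j=0$ on $\set{p\in\Omega\colon\dist(p,\partial\Omega)\geq1/R}$;
\item if $u_j$ is extended by $v_-$ outside $B_R$, then $u_j\to2\cdot\mathbf 1_U-1$ in $L^1_{loc}$ and $\mu_{u_j}\to\mu$;
\item the excess $\xi$ of $(U,\mu)$ vanishes outside $\bar B_R$, and $m\leq|\xi|+\ell_U(1)\leq C_1$.
\end{enumerate}
\end{prop}

Fix $R$, and take $\eps$ small depending on $R$. Choose a smooth function $\chi$ with $|\chi|\leq1$ that equals $1$ near $\R^{n+1}\setminus U_+$, equals $-1$ near $\overline{U_-}$, and vanishes on the set in (2). Let
$$
h=(n+1)\lambda\chi .
$$
Let $\Theta$ be the even solution of
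$$
\eps\Theta''=\eps^{-1}W'(\Theta)+\frac\lambda2,\qquad\Theta(0)=-1 .
$$
Then $\eps^2\Theta'^2=2W(\Theta)+\eps\lambda(\Theta+1)$. So $\Theta$ increases to the value $2$ at a time $t_\eps\leq2\sqrt{3\eps/\lambda}<\delta$, and $\eps\Theta'\leq3$ on $[0,t_\eps]$. Our barriers are
$$
\overline u=\Theta(\min\{d_+,t_\eps\}),\qquad\underline u=-\Theta(\min\{d_-,t_\eps\}).
$$
On $\bar B_R$ the sets $\{d_\pm\leq3\delta\}$ are disjoint, so $\underline u\leq v_-\leq v_+\leq\overline u$ there. Moreover, $\overline u=-1$ outside $U_+$ and $\underline u=1$ in $U_-$.

\begin{lem}\label{BarrierLem}
If $\psi$ is $C^2$ and $\psi-\overline u$ has a local maximum at $p\in B_R$, then at $p$
$$
-\eps\Delta_g\psi+\eps^{-1}W'(\overline u)+h\geq\lambda .
$$
If $\psi-\underline u$ has a local minimum at $p$, then $-\eps\Delta_g\psi+\eps^{-1}W'(\underline u)+h\leq-\lambda$ at $p$.
\end{lem}

\begin{proof}
By symmetry we treat only $\overline u$. If $d_+(p)\geq t_\eps$, then $\psi$ has a local maximum at $p$, and the left side is at least $\eps^{-1}W'(2)-(n+1)\lambda$. In the remaining cases $h(p)=(n+1)\lambda$.

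If $d_+(p)=0$, then $\overline u\leq\Theta(\dist_g(\cdot,p))$ near $p$, with equality at $p$. Hence $\eps\Delta_g\psi\leq(n+1)\lambda/2$, while $W'(\overline u)=0$ at $p$.

If $0<d_+(p)<t_\eps$, then $\overline u\leq\Theta(\tilde d)$ near $p$, with equality at $p$, where $\tilde d$ is given by Lemma \ref{DistLem}. Hence
$$
\eps\Delta_g\psi\leq\eps\Theta''+\eps\Theta'\Delta_g\tilde d\leq\eps^{-1}W'(\overline u)+\frac\lambda2+C_R\delta .
$$
As $\delta=o(\lambda)$, the claim follows in each case.
\end{proof}

Let $\beta$ be a smooth convex function with $\beta=0$ on $(-\infty,0]$, $\beta'>0$ on $(0,\infty)$ and $\beta''=1$ on $[1,\infty)$. Choose $\Lambda\geq1/\eps$ so that $\Lambda\beta'(\tau)\geq K_0\tau/\eps$ whenever $\tau\geq\eps\lambda/(2K_0)$. On $v_-+H^1_0(B_R)$ define
$$
J(u)=\frac1\sigma\int_{B_R}\Big(e_\eps(u)+hu+\Lambda\beta(u-\overline u)+\Lambda\beta(\underline u-u)\Big)d\vol_g-E[\Gamma_-\cap B_R].
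$$
This functional is $C^2$ and coercive. It satisfies the Palais--Smale condition, and its Hessian is Fredholm.

\begin{lem}\label{TrapLem}
Every critical point $u$ of $J$ satisfies $\underline u\leq u\leq\overline u$. Consequently, $u\in C^\infty(\bar B_R)$ solves \eqref{ACEqn}, and the Hessian of $J$ at $u$ is that of the Allen--Cahn energy.
\end{lem}

\begin{proof}
By elliptic regularity $u\in C^2(B_R)\cap C^0(\bar B_R)$. Suppose $\tau=\max(u-\overline u)>0$. The maximum is attained in the interior, and there Lemma \ref{BarrierLem} gives
$$
0=-\eps\Delta_gu+\eps^{-1}W'(u)+h+\Lambda\beta'(\tau)\geq\lambda-\frac{K_0\tau}{\eps}+\Lambda\beta'(\tau)>0,
$$
which is absurd. The lower bound is symmetric. The remaining claims hold because $\beta'=\beta''=0$ on $(-\infty,0]$ and $v_-$ is smooth near $\partial B_R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ACProp}]
\textbf{Step 1: A path with bounded energy.}
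Let $d_0$ be the $g$-distance to the origin, and let $t_1$ be its value on $\partial B_{R_1}$. For $t\in[0,t_1]$ set
$$
\gamma_t=\max\big\{v_-,\min\{v_+,q(t-d_0)\}\big\}.
$$
This is a continuous path in $v_-+H^1_0(B_R)$ starting at $v_-$. It lies between the barriers and equals $v_-$ outside $B_{R_1}$. In $B_{R_1}$ we have, almost everywhere,
$$
e_\eps(\gamma_t)\leq e_\eps(v_-)+e_\eps(v_+)+e_\eps(q(t-d_0)).
$$
So \eqref{RecoveryEqn} gives $\limsup_{\eps\to0}\max_tJ(\gamma_t)\leq C_1$, where $C_1$ does not depend on $R$. It also gives $J(\gamma_0)\to0$.

For small $\eps$, the function $\gamma_{t_1}$ equals $v_+$ on any compact subset of $B_{R_1}$ and is locally constant on any compact set disjoint from $\tilde\Omega$. Hence $\limsup_{\eps\to0} J(\gamma_{t_1})$ is at most the left side of \eqref{R1Eqn}, and so is less than $m$.

\textbf{Step 2: The lower bound.}
Let $\mathbf v(u)=\frac12\int_{\Omega\cap B_R}(u+1)\,d\bx$. For small $\eps$ we have $\mathbf v(\gamma_0)<s<\mathbf v(\gamma_{t_1})$, so every path with these endpoints meets $\{\mathbf v=s\}$. We claim that
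$$
\liminf_{\eps\to0}\ \inf_{\{\mathbf v=s\}}J\geq m .
$$
Take $\eps_j\to0$ and $w_j\in\{\mathbf v=s\}$ with $J(w_j)$ bounded, and extend $w_j$ by $v_-$. Since $|hw_j|\leq C\lambda(1+W(w_j))$, the energies are bounded and the forcing term in $J$ tends to zero. By (A1), a subsequence converges to $2\cdot\mathbf 1_Z-1$, where $Z=U_-$ outside $B_R$. Since $\Lambda\to\infty$, we have $U_-\subseteq Z\subseteq U_+$. Also $|Z\cap\Omega|=s$. Thus (A1) and \eqref{RecoveryEqn} give $\liminf J(w_j)\geq\cE[Z]\geq m$, as claimed.

\textbf{Step 3: The critical points.}
For small $\eps$, the min-max value of $J$ over paths from $\gamma_0$ to $\gamma_{t_1}$ exceeds the values at the endpoints. By the mountain-pass theorem with index estimate \cite{LS}, \cite[Chapter 10]{Gh}, it is attained at a critical point of Morse index at most one. Take $\eps_j\to0$ and call these critical points $u_j$. Lemma \ref{TrapLem} gives (1), and (2) holds by construction. After passing to a subsequence, (A1) gives (3), with $U\in\cC(\Gamma_-,\Gamma_+)$ and $\mu\geq E_{\partial^*U}$.

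To see that $\spt\mu\subseteq\tilde\Omega$, let $\varphi\in C^\infty_c(\Omega_+(\Gamma_+))$. On $\spt\varphi$ we have $v_-=-1$ and $-2\leq u_j\leq-1$, so $W(u_j)\leq W'(u_j)(u_j+1)$ there. Testing \eqref{ACEqn} with $\varphi^2(u_j+1)\in H^1_0(B_R)$ gives
$$
\int\varphi^2\,d\mu_{u_j}\leq C(\eps_j+\lambda)\to0.
$$
The same argument applies in $U_-$. Hence $(U,\mu)$ is a pair, and it equals $(U_-,E_{\Gamma_-})$ outside $\bar B_R$. By \eqref{CalEqn},
$$
\lim_{j\to\infty} J(u_j)=\mu(\bar B_R)-E[\Gamma_-\cap B_R]=|\xi|+\ell_U(1).
$$
Steps 1 and 2 now give (4).
\end{proof}

\section{Non-concentration of entropy at infinity}\label{TailSec}
We keep the notation of Proposition \ref{ACProp}. In this section the constants $C$ do not depend on $R$ or $T$. In particular, $|\xi|\leq C$.

\begin{prop}\label{TailProp}
There are $C$ and $T_0$, independent of $R$, such that $\xi(\R^{n+1}\setminus B_{3T})\leq CT^{-1}$ for all $T\geq T_0$.
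\end{prop}

\begin{proof}
Since $\xi$ vanishes outside $\bar B_R$, we may assume $3T\leq R$.

\textbf{Step 1: The tilt.}
Let $\mathbf n_j=Du_j/|Du_j|$ be the Euclidean unit normal to the level sets of $u_j$. After passing to a subsequence, the matrix-valued measures
$$
\sigma^{-1}\eps_j|\nabla u_j|_g^2\;\mathbf n_j\otimes\mathbf n_j\,\vol_g\lfloor B_R
$$
converge to a non-negative measure $\bQ$ on $\bar B_R$. Clearly $\tr\bQ\leq2\mu$, and by (A2) we have $\tr\bQ=\mu$ in $B_R$. Write $a_j=\mathbf n_j\cdot\bN$. Then
$$
e_{\eps_j}(u_j)+a_j\sqrt{2W(u_j)}\,|\nabla u_j|_g\geq\frac{\eps_j}2(1-a_j^2)|\nabla u_j|_g^2 .
$$
If $\Psi'=\sqrt{2W}$, then the second term on the left, times $\sigma^{-1}\vol_g$, equals $\sigma^{-1}\rho\,\bN\cdot D\Psi(u_j)\,d\bx$. This converges to $-(\bN\cdot\nu_U)E_{\partial^*U}$. Hence, outside $\bar B_{R_0+1}$,
\begin{equation}\label{TiltEqn}
\tr\bQ-\bQ(\bN,\bN)\leq2\xi .
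\end{equation}

\textbf{Step 2: The vector field.}
Let $\eta(r)$ be a cutoff that vanishes for $r\leq T$ and equals $1$ for $r\geq2T$, with $|\eta^{(i)}|\leq C_iT^{-i}$. On $\Gamma_-$ let $\bY=\eta\,r^{-2}\bx^\top$. For $p\in\Gamma_-$ and $|z|\leq\frac12$ define
$$
\bX(p+z\bN(p))=\bY(p)+z\,D_{\bY(p)}\bN ,
$$
and extend $\bX$ by multiplying the same formula by a cutoff in $z$ supported in $\{|z|<1\}$. Put $f=\Div\bX+\frac12\bx\cdot\bX$. By \eqref{CurvEqn}, on $\{|z|\leq\frac12\}$ we have
\begin{equation}\label{XEqn}
|D\bX|\leq Cr^{-2},\qquad|D^2\bX|+|f|+|Df|\leq C,
\end{equation}
and on $\tilde\Omega$ we have $\bx\cdot\bX=\eta+O(r^{-2})$. Also $\bx\cdot\bX\geq0$ on $\partial B_R$, and $\bx\cdot\bX\geq\frac12$ there when $|z|\leq\frac12$.

Since $\bX\cdot\bN=0$, for $\mathbf t$ tangent to $\Gamma_-$ we have
$$
D_{\mathbf t}\bX\cdot\bN=-\bY\cdot D_{\mathbf t}\bN=-D_\bN\bX\cdot\mathbf t,\qquad D_\bN\bX\cdot\bN=0 .
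$$
So on $\Gamma_-$ the symmetric part of $D\bX$ annihilates $\bN$, and $f$ is the $g$-divergence of $\bY$ along $\Gamma_-$. Combining this with \eqref{TiltEqn} and \eqref{XEqn}, we get
$$
|\langle D\bX,\bQ\rangle|\leq Cr^{-2}\xi+C|z|\,\mu .
$$
On $\tilde\Omega$ we have $|z|\leq Cr^{-n-1}e^{-r^2/4}$. Apply \eqref{CalEqn} and \eqref{EllEqn} to this upper bound, cut off inside $B_{T/2}$. This gives $\int_{\spt\bX}|z|\,d\mu\leq CT^{-1}$, and therefore
\begin{equation}\label{DXEqn}
\Big|\int\langle D\bX,d\bQ\rangle\Big|\leq CT^{-1}.
\end{equation}

\textbf{Step 3: The Pohozaev identity.}
In this step we use the metric $g$, drop the index $j$, write $v=v_-$, and let $\nu$ be the outward normal of $B_R$. By \eqref{ACEqn}, the tensor $\bS_u=e_\eps(u)g-\eps\,du\otimes du$ has divergence $-h\,du$. Hence
$$
\int_{B_R}\langle\bS_u,\nabla\bX\rangle=\int_{\partial B_R}\bS_u(\bX,\nu)+\int_{B_R}h\,\bX(u).
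$$
Integrating by parts shows that the last term tends to zero, because $h\to0$ in $C^1$ and $|u|\leq2$. On $\partial B_R$ we have $\nabla u=\nabla v+b\nu$ for some function $b$, so
\begin{align*}
\bS_u(\bX,\nu)&=\bS_v(\bX,\nu)-\eps b\,\bX(v)-\frac\eps2b^2\langle\bX,\nu\rangle\\
&\leq e_\eps(v)\langle\bX,\nu\rangle-\eps\,\bX(v)\,\partial_\nu v+\frac{\eps\,\bX(v)^2}{2\langle\bX,\nu\rangle}.
\end{align*}
The last term is understood to be zero where $\nabla v=0$. As $\bX$ is tangent to $\Gamma_-$, we have $|\bX(v)|\leq C_R\,\delta\,|\nabla v|$. Moreover, $\int_{\partial B_R}e_\eps(v)$ stays bounded as $\eps\to0$. So the integrals of the last two terms tend to zero. By the coarea formula on $\partial B_R$ and the divergence theorem on $\Gamma_-$,
$$
\sigma^{-1}\int_{\partial B_R}e_\eps(v)\langle\bX,\nu\rangle\to\int_{B_R}f\,dE_{\Gamma_-}.
$$

In Euclidean terms, the symmetric part of $\nabla\bX$ is the symmetric part of $D\bX$ plus $\frac{\bx\cdot\bX}{2n}I$. Letting $j\to\infty$, and recalling that $\mu=E_{\Gamma_-}$ outside $\bar B_R$, we obtain
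\begin{equation}\label{PohEqn}
\int f\,d(\mu-E_{\Gamma_-})\leq\int\langle D\bX,d\bQ\rangle+\int_{\bar B_R}\frac{\bx\cdot\bX}{2n}\,d(\tr\bQ-\mu).
\end{equation}

\textbf{Step 4: Conclusion.}
By Step 1 the measure $\tr\bQ-\mu$ vanishes in $B_R$ and is at most $\mu$ on $\partial B_R$. As $n\geq2$, for large $T$ the last term of \eqref{PohEqn} is at most
$$
\tfrac13\mu(\partial B_R)\leq\tfrac13\xi(\partial B_R)+CR^{-2},
$$
where we used \eqref{WallEqn}. On $\tilde\Omega$ we have $f=\frac12\eta+O(r^{-2})$, and $f=0$ in $B_{T/2}$. So by \eqref{CalEqn} and \eqref{EllEqn} the left side of \eqref{PohEqn} is at least $\frac12\xi(\R^{n+1}\setminus B_{3T})-CT^{-1}$. Together with \eqref{DXEqn}, this gives $\frac16\xi(\R^{n+1}\setminus B_{3T})\leq CT^{-1}$.
\end{proof}

\section{Proof of the results}\label{ProofSec}

\begin{prop}\label{PassProp}
Under the assumptions of Section \ref{ACSec}, there is a self-expander $\Gamma_0=\partial U_0$ between $\Gamma_-$ and $\Gamma_+$ with $\cE[U_0]\geq m$. Moreover, $\Gamma_0\cap\Omega$ has index at most one, and the rest of $\Gamma_0$ consists of components of $\Gamma_\pm$.
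\end{prop}

\begin{proof}
Let $R_k\to\infty$, and let $(U_k,\mu_k)$ be the pairs of Proposition \ref{ACProp}, with excesses $\xi_k$. By \eqref{CalEqn} the $\mu_k$ are locally bounded. So a subsequence converges to a pair $(U_0,\mu)$, and $\xi_k$ converges to its excess $\xi$. By Proposition \ref{TailProp}, $|\xi_k|\to|\xi|$. Hence, by \eqref{EntEqn},
\begin{equation}\label{LevelEqn}
m\leq|\xi|+\ell_{U_0}(1)=\cE[U_0]+(\mu-E_{\partial^*U_0})(\R^{n+1})\leq C_1 .
\end{equation}

A diagonal argument gives solutions $u_k$ of \eqref{ACEqn} on $B_{R_k}$, of index at most one, with $\eps_k\to0$, $\mu_{u_k}\to\mu$ and $h_k\to0$ in $C^1_{loc}$. On each compact subset of $\Omega$ we have $h_k=0$ for large $k$. By (A2), $\mu$ is the weight of a stationary integral varifold supported in $\tilde\Omega$. By (M3), its support is the disjoint union of some components of $\Gamma_\pm$ and a closed set $M\subset\Omega$. By (A3), applied on an exhaustion of $\Omega$, the set $M$ is smooth off a set of dimension at most $n-7$ and has index at most one.

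By the constancy theorem, both $\mu$ and $E_{\partial^*U_0}$ have constant multiplicity on each component of the regular part of $\spt\mu$. Each such component has infinite $E$-measure by (M2), whereas $\mu-E_{\partial^*U_0}$ has finite mass by \eqref{LevelEqn}. Therefore $\mu=E_{\partial^*U_0}$ and $m\leq\cE[U_0]<\infty$. Lemma \ref{EndLem} shows that $\partial U_0$ is asymptotic to $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Suppose first that $\Omega$ is connected and $\Gamma_-\cap\Gamma_+=\emptyset$. Then $\Gamma_\pm$ are stable by Proposition \ref{MinProp}. A self-expander in the interval other than $\Gamma_\pm$ must meet $\Omega$, as $\Omega$ is connected. If \eqref{PassEqn} holds for some $s$, then Proposition \ref{PassProp} gives the result, with strict inequality.

Suppose \eqref{PassEqn} fails for every $s$. By symmetry we may assume $\cE[U_+]\leq\cE[U_-]=0$. By compactness, for each $s\in(0,|\Omega|)$ there is a set $U^s$ with $|U^s\cap\Omega|=s$ and $\cE[U^s]\leq0$. By hypothesis there is an $s_0\in(0,|\Omega|)$ such that $\cE[U]\geq0$ whenever $|U\cap\Omega|\leq s_0$. Thus for each $s\in(0,s_0)$ the set $U^s$ is a local minimizer with $\cE[U^s]=0$. By Proposition \ref{MinProp} its boundary is a stable self-expander, and any of these may serve as $\Gamma_0$.

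In general, let $\Omega_1,\dots,\Omega_l$ be the components of $\Omega$. By (M2) and (M3), each $\partial\Omega_i$ is a disjoint union of components of $\Gamma_\pm$, and the closures $\overline{\Omega_i}$ are disjoint. So $\cE[U]$ is the sum over $i$ of $\cE[U_-\cup(U\cap\Omega_i)]$. Hence the hypothesis passes to the interval with endpoints $\Gamma_-$ and $\partial(U_-\cup\Omega_1)$.

The common components of these two endpoints form a cycle mod $2$. This cycle bounds a set $Z$, which we may take to be disjoint from the connected set $\overline{\Omega_1}$. The map $U\mapsto U\Delta Z$ deletes the common components, replaces $\cC$ by a subcone, and preserves $\cE$. So the first case applies and determines $U_0$ in $\Omega_1$. For $i\geq2$, let $U_0$ contain all or none of $\Omega_i$, whichever gives the larger entropy. Then $\Gamma_0=\partial U_0$ has the stated properties.
\end{proof}

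\begin{proof}[Proof of Corollary \ref{DichotomyCor}]
A global minimizer of $\cE$ in the interval exists. It is a self-expander by Proposition \ref{MinProp}, so it is one of $\Gamma_\pm$. By Theorem \ref{MainThm}, the other one is not a local minimizer.
\end{proof}

\begin{prop}\label{CountProp}
Let $\Gamma_-\preceq\Gamma_+$ be stable, and let $\cS$ be the set of self-expanders between them of index at most one. Then $\cS$ contains all the local minimizers in $\cC(\Gamma_-,\Gamma_+)$. If $\cS$ is finite and there are $N$ local minimizers, then at least $N-1$ elements of $\cS$ are not local minimizers.
\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{MinProp}. In what follows we identify self-expanders with the regions they bound. For each local minimizer $P\neq U_-$, choose a maximal element $Z_P$ of $\{Z\in\cS\colon Z\subsetneq P\}$. This set is non-empty, as it contains $U_-$.

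We first observe that $Z_P$ is not a local minimizer in $\cC(\partial Z_P,\partial P)$, and hence not in any larger interval. Otherwise $Z_P$ would be stable by Proposition \ref{MinProp}, since $P$ is. Theorem \ref{MainThm} would then give an element of $\cS$ strictly between $Z_P$ and $P$, contradicting maximality.

Next, suppose $P'$ is a local minimizer with $Z_P\subseteq P'$. We claim that $P\subseteq P'$. Let $Z$ minimize $\cE$ subject to $Z_P\subseteq Z\subseteq P\cap P'$. If $U\in\cC(\partial Z_P,\Gamma_+)$ is close to $Z$, then $U\cup P$ is close to $P$, so $\cE[U\cup P]\geq\cE[P]$. By \eqref{SubmodEqn}, $\cE[U\cap P]\leq\cE[U]$. Repeating this with $P'$ gives
$$
\cE[Z]\leq\cE[U\cap P\cap P']\leq\cE[U].
$$
Thus $Z$ is a local minimizer in $\cC(\partial Z_P,\Gamma_+)$. Since $\Gamma_+$ is stable, Proposition \ref{MinProp} gives $Z\in\cS$. By the first observation $Z\neq Z_P$, so $Z=P$ by maximality. This proves the claim.

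It follows that $P\mapsto Z_P$ is injective, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CountThm}]
By Proposition \ref{OuterProp}, the given self-expanders lie in an interval with stable endpoints. Apply Proposition \ref{CountProp} to this interval.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GenericCor}]
For generic $\cC$ and $n\leq6$, the stable self-expanders are strictly stable and finite in number; see the proof of \cite[Corollary 1.2]{BWM}. They are locally minimizing by Proposition \ref{StrictProp}. Apply Proposition \ref{CountProp} to the given interval for the first claim. For the second, apply it to an interval with stable endpoints that contains all the stable self-expanders. If $\cS$ is infinite, then it has infinitely many elements of index one. If it is finite, then those of its elements that are not local minimizers have index one.
\end{proof}

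\section{The critical double cone}\label{ExampleSec}
Write $\bx=(y,t)\in\R^n\times\R$ and $\varrho=|y|$. The graph $t=\phi(y)$ is a self-expander if and only if
\begin{equation}\label{GraphEqn}
\Big(\delta_{ij}-\frac{\phi_i\phi_j}{1+|D\phi|^2}\Big)\phi_{ij}+\frac12\big(y\cdot D\phi-\phi\big)=0 .
\end{equation}
For $a>0$, let $S_a$ be the rotationally symmetric self-expander that meets $\{t=0\}$ orthogonally along $\{\varrho=a\}$. The following facts go back to \cite{AIC,Hel}; we include a proof.

\begin{lem}\label{ODELem}
We have $S_a=\{|t|=f_a(\varrho),\ \varrho\geq a\}$, where $f_a$ is increasing and $f_a=\kappa(a)\varrho+O(\varrho^{-1})$. The hypersurface $S_a$ is $C^2$-asymptotic to the cone $\{|t|=\kappa(a)\varrho\}$. The function $\kappa$ is positive and continuous, and it tends to $0$ as $a\to0$ and as $a\to\infty$.
\end{lem}

\begin{proof}
Near the neck, the upper half of $S_a$ is the graph of a function $f=f_a$ with $f(a)=0$ and $f'(a^+)=\infty$. Put $v=\varrho f'-f=\varrho^2(f/\varrho)'$. Then \eqref{GraphEqn} becomes
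$$
(\arctan f')'=-\frac{n-1}{\varrho}f'-\frac v2 .
$$
At a first zero of $f'$ we would have $f''=f/2>0$, so $f'>0$ throughout. If $v$ stayed positive, then $f'>f/\varrho$ would be bounded below for large $\varrho$ and $\arctan f'$ would tend to $-\infty$. Hence $v$ has a zero $\varrho_1$. At any zero of $v$ we have $v'=\varrho f''<0$, so this zero is unique and depends continuously on $a$. Thus $f$ exists for all $\varrho>a$, and for $\varrho>\varrho_1$ the ratio $f/\varrho$ decreases from $M=f(\varrho_1)/\varrho_1$ to a limit $\kappa(a)$.

For $\varrho>\varrho_1$ we have $0<f'<M$, and $w=-\varrho v>0$ satisfies
$$
w'=\frac w\varrho+\varrho\,(1+f'^2)\Big((n-1)f'-\frac w2\Big).
$$
So $w'\leq0$ whenever $\varrho\geq2$ and $w\geq4(n-1)M$. Hence $w$ is bounded, locally uniformly in $a$. This gives $f=\kappa\varrho+O(\varrho^{-1})$, $f'\to\kappa$, and the continuity of $\kappa$. Since $f$ is increasing, $\kappa>0$. The equation for $w$ then forces $w\to2(n-1)\kappa$, so $\varrho f''\to0$.

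The first equation gives $\int_a^{\varrho_1}v\leq\pi$, so $\kappa(a)\leq M\leq\pi/a^2$. As $a\to0$, the rescalings $a^{-1}S_a$ converge locally smoothly to a catenoid with profile $f_{cat}$. For each large $L$ the catenoid has $v(L)<0$, so $\limsup_{a\to0}\kappa(a)\leq f_{cat}(L)/L$. This tends to $0$ as $L\to\infty$.
\end{proof}

Let $\kappa_*=\max\kappa$ and $\cC=\{|t|=\kappa_*\varrho\}$, and choose the side of $\cC$ containing the $t$-axis. By Ecker--Huisken \cite{EH}, there is an entire solution $f_0$ of \eqref{GraphEqn} asymptotic to the upper half of $\cC$. It is positive by the maximum principle. So $\Gamma_-=\{|t|=f_0(y)\}$ is a smooth self-expander asymptotic to $\cC$. It is strictly stable, because $\psi=|\nu\cdot\partial_t|>0$ satisfies $L\psi=-\frac12\psi$, where $L$ is the stability operator. Let
$$
K_a=\set{\varrho\geq a,\ |t|\leq f_a(\varrho)}.
$$

\begin{lem}\label{ClassifyLem}
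Let $\Sigma$ be a self-expander asymptotic to $\cC$. Then there is an $a_0\geq0$ such that $\Sigma\cap K_a=\emptyset$ for all $a>a_0$, and either $a_0=0$ and $\Sigma=\Gamma_-$, or $a_0>0$, $\kappa(a_0)=\kappa_*$ and $\Sigma=S_{a_0}$.
\end{lem}

\begin{proof}
For large $\varrho_0$, the set $\Sigma\cap\{\varrho\geq\varrho_0\}$ consists of two graphs $t=\pm\phi_\pm(y)$ with $\phi_\pm>0$. By \eqref{ThinEqn} and Lemma \ref{ODELem}, $\phi_\pm-\kappa_*\varrho\to0$ at infinity. So $\liminf_{\varrho\to\infty}(\phi_\pm-f_a)\geq0$ for every $a$. By \eqref{GraphEqn} and the strong maximum principle, $\phi_\pm-f_a$ has no non-positive interior minimum unless it vanishes identically. Therefore, if $\varrho_2\geq\max\{a,\varrho_0\}$ and $\phi_\pm>f_a$ on $\{\varrho=\varrho_2\}$, then $\phi_\pm>f_a$ on $\{\varrho\geq\varrho_2\}$.

It follows that the set $I=\{a\colon\Sigma\cap K_a=\emptyset\}$ is open and contains $[\varrho_0,\infty)$. Let $a_0\geq0$ be least with $(a_0,\infty)\subseteq I$.

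If $a_0>0$, then $\Sigma$ touches $S_{a_0}$ from one side. By (M3), $S_{a_0}$ is a component of $\Sigma$. It accounts for both ends of $\Sigma$, so $\Sigma=S_{a_0}$ and $\kappa(a_0)=\kappa_*$.

If $a_0=0$, then $\Sigma\cap\{t=0\}\subseteq\{\mathbf 0\}$, so $\Sigma\cap\{t=0\}=\emptyset$ by (M1). On $\Sigma\cap\{t>0\}$ the function $t-f_0(y)$ tends to $0$ at infinity. By \eqref{GraphEqn}, $f_0+c$ is a strict supersolution for $c>0$ and a strict subsolution for $c<0$. So by the maximum principle \cite{Wh} this function has no positive maximum or negative minimum, and it vanishes identically. The same holds in $\{t<0\}$, and hence $\Sigma=\Gamma_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExampleThm}]
By Lemma \ref{ClassifyLem}, the self-expanders asymptotic to $\cC$ are $\Gamma_-$ and the $S_b$ with $\kappa(b)=\kappa_*$. Applying the lemma to such an $S_b$ shows that $S_a$ lies on one side of $S_b$ for all $a>b$. Differentiating in $a$ at $a=b$ gives a non-negative Jacobi field on $S_b$ that equals $1$ on the neck. This field is therefore positive, and $S_b$ is stable.

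Let $b_*$ be the least $b$ with $\kappa(b)=\kappa_*$, and set $\Gamma_+=S_{b_*}$, so that $\Omega_-(\Gamma_+)=\R^{n+1}\setminus K_{b_*}$. By the lemma, the connected set $K_{b_*}$ is disjoint from $\Gamma_-$. It meets $\{t=0\}$, so $\Gamma_-\preceq\Gamma_+$. If $b>b_*$, then $\Omega_-(S_b)$ contains the neck of $\Gamma_+$, so $S_b\not\preceq\Gamma_+$. Thus no other self-expander lies between $\Gamma_-$ and $\Gamma_+$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIC} S. Angenent, T. Ilmanen and D. Chopp, \emph{A computed example of nonuniqueness of mean curvature flow in $\R^3$}, Comm. Partial Differential Equations 20 (1995).
\bibitem{BeW} C. Bellettini and N. Wickramasekera, \emph{The inhomogeneous Allen--Cahn equation and the existence of prescribed-mean-curvature hypersurfaces}, arXiv:2010.05847.
\bibitem{BCW} J. Bernstein, L. Chen and L. Wang, \emph{Existence of monotone Morse flow lines of the expander functional}, arXiv:2404.08541.
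\bibitem{BWM} J. Bernstein and L. Wang, \emph{A mountain-pass theorem for asymptotically conical self-expanders}, Peking Math. J. 5 (2022); arXiv:2003.13857.
\bibitem{BWR} J. Bernstein and L. Wang, \emph{Relative expander entropy in the presence of a two-sided obstacle and applications}, Adv. Math. 399 (2022).
\bibitem{BWT} J. Bernstein and L. Wang, \emph{Topological uniqueness for self-expanders of small entropy}, Camb. J. Math. 10 (2022).
\bibitem{BWD} J. Bernstein and L. Wang, \emph{An integer degree for asymptotically conical self-expanders}, Calc. Var. 62 (2023).
\bibitem{Chen} L. Chen, \emph{Rotational symmetry of solutions of mean curvature flow coming out of a double cone}, arXiv:2101.09801.
\bibitem{DH} E. N. Dancer and P. Hess, \emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math. 419 (1991).
\bibitem{DR} C. De Lellis and J. Ramic, \emph{Min-max theory for minimal hypersurfaces with boundary}, Ann. Inst. Fourier 68 (2018).
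\bibitem{DS} A. Deruelle and F. Schulze, \emph{Generic uniqueness of expanders with vanishing relative entropy}, Math. Ann. 377 (2020).
\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989).
\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{Gas} P. Gaspar, \emph{The second inner variation of energy and the Morse index of limit interfaces}, J. Geom. Anal. 30 (2020).
\bibitem{Gh} N. Ghoussoub, \emph{Duality and perturbation methods in critical point theory}, Cambridge Univ. Press, 1993.
\bibitem{Gua} M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. 108 (2018).
\bibitem{Hel} S. Helmensdorfer, \emph{A model for the behaviour of fluid droplets based on mean curvature flow}, arXiv:1102.3546.
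\bibitem{Hie} F. Hiesmayr, \emph{Spectrum and index of two-sided Allen--Cahn minimal hypersurfaces}, Comm. Partial Differential Equations 43 (2018).
\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Expanders for mean curvature flow and counterexamples to Ilmanen's genus-reduction conjecture}, arXiv:2605.09657.
\bibitem{HT} J. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. 10 (2000).
\bibitem{Ilm} T. Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. 4 (1996).
\bibitem{KZ} D. Ketover and X. Zhou, \emph{Entropy of closed surfaces and singular self-shrinkers}, J. Differential Geom. 110 (2018).
\bibitem{LS} A. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988).
\bibitem{MMN} F. C. Marques, R. Montezuma and A. Neves, \emph{Morse inequalities for the area functional}, arXiv:2003.01301.
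\bibitem{Mod} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987).
\bibitem{Mon} R. Montezuma, \emph{A mountain pass theorem for minimal hypersurfaces with fixed boundary}, arXiv:1802.04757.
\bibitem{PS} P. Pucci and J. Serrin, \emph{A mountain pass theorem}, J. Differential Equations 60 (1985).
\bibitem{RT} M. R\"oger and Y. Tonegawa, \emph{Convergence of phase-field approximations to the Gibbs--Thomson law}, Calc. Var. 32 (2008).
\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{SZ} G. Shao and J. Zou, \emph{Self-expanders of positive genus}, arXiv:2507.19428.
\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{SW} B. Solomon and B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989).
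\bibitem{Ton} Y. Tonegawa, \emph{A diffused interface whose chemical potential lies in a Sobolev space}, Ann. Sc. Norm. Super. Pisa 4 (2005).
\bibitem{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. 668 (2012).
\bibitem{Wh} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010).
\bibitem{Wic} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014).
\end{thebibliography}

\end{document}
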